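\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb N}
\newcommand{\inl}{\operatorname{\mathsf{inl}}}
\newcommand{\inr}{\operatorname{\mathsf{inr}}}
\newcommand{\dv}{\operatorname{\mathsf{div}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Idl}{\mathsf{Idl}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\CX}{\mathcal X}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\ax}[1]{\textup{\textsf{\textbf{#1}}}}

\title{Every Topos with Natural Numbers\\ Has an Initial Strong Elgot Monad}
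\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong Elgot monads are the standard categorical models of unrestricted while-loops. The initial one is the canonical semantics of iteration in the absence of other effects, but it has so far been identified only under classicality or choice assumptions. We prove that it exists in every elementary topos with a natural number object, and we construct it explicitly, without choice and without quotient inductive types. Its elements are partial values paired with a \emph{divergence}, which is an ideal of decreasing sequences of truth values. The main step is a completeness theorem: two computations generated by iteration are equal in every strong Elgot monad if they have the same value and the same divergence. The second invariant cannot be dropped. Forgetting it gives the initial \emph{commutative} Elgot monad, which is a partial map classifier, whereas in a suitable spatial topos the initial Elgot monad is not commutative and has continuum many ways to diverge.
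\end{abstract}

\section{Introduction}

A \emph{loop} is specified by its body
\[
  f\colon X\to T(Y+X),
\]
which computes from a state either a result or a new state. The monad $T$ accounts for the effects of this computation. At the very least it must account for non-termination, since the body may contain loops of its own. An \emph{Elgot monad} assigns to every body a denotation $f^\dagger\colon X\to TY$, subject to the usual laws for unfolding, nesting and reindexing loops. Which denotations does iteration generate by itself, and which of them do the laws force to be equal? In other words, is there an \emph{initial} Elgot monad, and what is it?

Classically, the answer is the maybe-monad. Goncharov~\cite{Gon21} pursued the question in constructive foundations. He characterized the initial \emph{pre-Elgot} monad, which interprets loops whose bodies always decide whether to go on, and showed that it is an equational lifting monad. To obtain an Elgot monad he assumed either the limited principle of omniscience or a form of countable choice. Without such assumptions there are two obstacles.
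\begin{itemize}
\item \emph{Existence.} Iteration is an operation of infinite arity subject to equations. For such operations free algebras need not exist in a topos, or even in a model of ZF, granted large cardinals~\cite{Bla83}.
\item \emph{Identification.} The familiar partiality monads identify two computations as soon as they converge to the same values. The laws of iteration contain no such principle.
\end{itemize}
We overcome both. Our main result, Theorem~\ref{thm:main}, is that
\begin{center}
\emph{every elementary topos with a natural number object has an initial strong Elgot monad.}
\end{center}
This monad $I$ comes with an explicit embedding
\[
  IY\;\hookrightarrow\;LY\times\mathcal P(\Omega^\nat),
\]
where $LY$ is the object of partial elements of $Y$. The first component is the \emph{value} of a computation and the second is its \emph{divergence}. Every loop determines the decreasing sequence of propositions ``step $n$ is reached''. The divergence collects these sequences for all loops that are entered, and closes them under three rules.

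The rules are chosen so that values and divergences obey the Elgot laws. The substance of the proof is that no Elgot monad can see anything more. We show that two computations generated by iteration \emph{commute} exactly when their divergences are compatible (Theorem~\ref{thm:comm}). Since commuting computations with the same domain are equal, initiality follows. The commutation theorem is proved by running two loops in lockstep, using a calculus of stopping times.

We then compare $I$ with partiality monads. Forgetting divergences yields the initial commutative strong Elgot monad, again in every topos with natural numbers (Theorem~\ref{thm:initcomm}). However, there is a spatial topos in which $I0$ has at least $2^{\aleph_0}$ global elements (Theorem~\ref{thm:space}). In that topos no lifting monad is an initial Elgot monad, although the delay monad modulo weak bisimilarity is a strong Elgot monad there.

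\paragraph{Previous related work.}
The laws of iteration go back to Elgot~\cite{Elg75} and to Bloom and \'Esik~\cite{BE93}; see also Simpson and Plotkin~\cite{SP00}. Elgot monads were introduced by Ad\'amek, Milius and Velebil~\cite{AMV11}. We use the strong version with arbitrary state objects, called \emph{complete} Elgot monads in~\cite{GRS15,GSRJ18}. The maybe-monad was shown to be initial on hyper-extensive categories in~\cite{GRS15}, and under the limited principle of omniscience in~\cite{Gon21}. The latter paper is the closest to ours. Its ambient categories are more general than toposes, and it postulates the free algebras or quotients that it needs.

Constructive partiality monads have been obtained from Capretta's delay monad~\cite{Cap05} by a quotient under countable choice~\cite{CUV19}, as quotient inductive-inductive types~\cite{ADK17}, and from dominances~\cite{Ros86,EK17}. A recent discussion of the choice principles involved is in~\cite{JKMN26}. In these monads a computation is determined by its value. Container presentations of partiality monads are studied by Uustalu and Veltri~\cite{UV17}; the monads of Section~\ref{sec:core} also have such a presentation. Fiore, Pitts and Steenkamp~\cite{FPS22} construct free algebras for general infinitary theories in toposes with universes, using a form of the weak choice principle WISC.

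Treating divergence as a notion in its own right is familiar from coinductive operational semantics~\cite{LG09}. The vocabulary of stopping times and sampling is borrowed from probability theory~\cite{Doo53}.

\section{Toposes and Elgot Monads}

We fix an elementary topos with a natural number object $\nat$ and argue in its internal language~\cite{MM92}. Thus we may form power sets, define subsets inductively and use unique choice, but we may not use excluded middle or countable choice. A \emph{partial element} of $Y$ with \emph{domain} $p\in\Omega$ is a map $\{*\mid p\}\to Y$, that is, an element of $Y$ that is available assuming $p$. Partial elements form a commutative strong monad $L$.

\paragraph{Strong Elgot monads.}
For a strong monad $T$, Kleisli lifting $(-)^\star$ is an internal operation~\cite{Mog91}. For $u\in T1$ and $k\in TY$ we write $uk=(\lambda\_.\,k)^\star(u)$ for ``first $u$, then $k$''. This makes $T1$ a monoid with unit $1=\eta(*)$, acting on every $TY$, and $h^\star(uk)=u\,h^\star(k)$. If $T$ is commutative, so is the monoid $T1$.

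\begin{definition}[Strong Elgot Monads~\cite{GSRJ18,Gon21}]
A \emph{strong Elgot monad} is a monad $T$ with a strength $\mathsf{st}$ and an operator taking $f\colon X\to T(Y+X)$ to $f^\dagger\colon X\to TY$, such that
\begin{itemize}
\item (\ax{Fixpoint}) $f^\dagger=[\eta,f^\dagger]^\star f$;
\item (\ax{Naturality}) $g^\star f^\dagger=([(T\inl)\,g,\eta\inr]^\star f)^\dagger$ for $g\colon Y\to TZ$;
\item (\ax{Codiagonal}) $(T[\id,\inr]\,f)^\dagger=f^{\dagger\dagger}$ for $f\colon X\to T((Y+X)+X)$;
\item (\ax{Uniformity}) $f\,h=T(\id+h)\,g$ implies $f^\dagger h=g^\dagger$;
\item (\ax{Strength}) $\mathsf{st}\,(\id\times f^\dagger)=((T\mathsf{dstr})\,\mathsf{st}\,(\id\times f))^\dagger$, where $\mathsf{dstr}$ is the distributivity isomorphism.
\end{itemize}
A \emph{morphism} is a strong monad morphism $\alpha$ with $\alpha f^\dagger=(\alpha f)^\dagger$.
\end{definition}

Products of strong Elgot monads are formed componentwise. The following standard fact lets loops depend on parameters; compare the \emph{strong iteration} of~\cite{GSRJ18}. Its proof, like all proofs not given in the main text, is in the appendix.

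\begin{lemma}\label{lem:int}
Iteration extends to maps $T(Y+X)^X\to (TY)^X$. They satisfy the first four laws internally and are preserved by morphisms.
\end{lemma}

\paragraph{Runs.}
Let $f\colon X\to L(Y+X)$ and $x\in X$. The \emph{run} of $f$ from $x$ consists of partial states $x_n$ with domains $r_n$. Here $x_0=x$, and $x_{n+1}=x'$ iff $r_n$ holds and $f(x_n)=\inr x'$. We read $r_n$ as ``step $n$ is \emph{reached}''. The run \emph{exits at $n$ with $y$} if $r_n$ holds and $f(x_n)=\inl y$. Taking $f^\dagger(x)$ to be the exit value makes $L$ a strong Elgot monad. (The verification is contained in that of Proposition~\ref{prop:M}.)

A strong Elgot monad $T$ is \emph{over $L$} if it comes with a morphism $T\to L$. The image of $k\in TY$ is then called the \emph{value} of $k$, and its domain is written $|k|$. Runs of $f\colon X\to T(Y+X)$ are defined by taking values.

\section{Recording Divergence}\label{sec:div}

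A \emph{chain} is a sequence $c\in\Omega^\nat$ with $c_{n+1}\Rightarrow c_n$. Chains form a set $\Ch$, ordered pointwise. We think of $c_n$ as saying that a computation is still alive at time $n$.

For a partial natural number $\sigma$, the formula $\sigma=n$ includes that $\sigma$ is defined. We write $\sigma\le n$ for $\exists i\le n.\ \sigma=i$, and $\sigma>n$ for its negation.

\begin{definition}[Stopping Times and Markings]
A \emph{stopping time} of a chain $c$ is a partial natural number $\sigma$ such that, for every $n$, the proposition $\sigma=n$ is decidable assuming $c_n$. We put
\[
  c_\sigma=(\exists n.\ \sigma=n\land c_n),\qquad\qquad (c\setminus\sigma)_n=(c_n\land\sigma>n).
\]
A \emph{marking} of $c$ is a set $S\subseteq\nat$ such that, for every $n$, the proposition $n\in S$ is decidable assuming $c_n$. Its \emph{enumeration} is the sequence of stopping times $s_0,s_1,\dots$, where $s_k=n$ iff $S\cap[0,n]=\{n_0,\dots,n_k\}$ for some $n_0<\dots<n_k=n$. We put $c[S]_k=c_{s_k}$.
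\end{definition}

Both $c\setminus\sigma$ and $c[S]$ are chains below $c$. For stopping times of $c$, write $\tau\preceq\sigma$ if $c\setminus\tau\le c\setminus\sigma$. Every number is a stopping time. So is the minimum $\sigma\wedge\tau$, which equals $n$ iff one of $\sigma,\tau$ equals $n$ and neither equals any $i<n$. It satisfies $\sigma\wedge\tau\preceq\sigma,\tau$. Stopping times, markings and $\preceq$ are inherited by chains below $c$.

\begin{definition}[Ideals]
An \emph{ideal} is a set $J\subseteq\Ch$ with the following properties.
\begin{itemize}
\item[(I1)] If $d\le c$ and $c\in J$, then $d\in J$.
\item[(I2)] For every $n$: if $c\in J$ assuming $c_n$, then $c\in J$.
\item[(I3)] Let $S$ be a marking of $c$. Suppose that $c[S]\in J$ and that, for every $k$, we have $c\setminus s_k\in J$ assuming $\forall i<k.\ c_{s_i}$. Then $c\in J$.
\end{itemize}
\end{definition}

A marking cuts a loop into an outer loop, with chain $c[S]$, and a sequence of inner loops. Rule (I3) reassembles them. By (I2), a chain with a false member lies in every ideal. Hence (I1), and (I3) for $S=\{n\mid n\ge l\}$, give
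\begin{equation}\label{eq:shift}
  c\in J\iff (c_{n+l})_{n}\in J .
\end{equation}

Ideals are closed under intersections, so they form a complete lattice $\Idl$ with bottom $0$ and top $\Ch$. Let $\langle c\rangle$ be the ideal generated by $c$. For a partial ideal $J$ with domain $p$, let $\bigvee_pJ$ be the join of the family indexed by $\{*\mid p\}$. Put $[p]=\bigvee_p\Ch$.

\begin{definition}[The Monad of Values and Divergences]
Let
\[
  MY=\{(y,J)\in LY\times\Idl\mid J=0\text{ if $y$ is defined}\}.
\]
For $k=(y,J)$ we call $y$ the value and $\dv k=J$ the \emph{divergence} of $k$. On values, the unit, Kleisli lifting and iteration are those of $L$. On divergences they are given by $\dv\eta(y)=0$ and
\begin{align}
  \dv h^\star(k)&=\dv k\ \vee\ \textstyle\bigvee_{|k|}\dv h(y),\label{eq:divbind}\\
  \dv f^\dagger(x)&=\langle r\rangle\ \vee\ \textstyle\bigvee_{n}\bigvee_{r_n}\dv f(x_n),\label{eq:divloop}
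\end{align}
where $r_n$ and $x_n$ refer to the run of $f$ from $x$.
\end{definition}

\begin{proposition}\label{prop:M}
$M$ is a strong Elgot monad over $L$.
\end{proposition}

\begin{example}
In classical sets there are two ideals: the set of eventually false chains, and $\Ch$. Thus $MY\cong Y+2$. The two extra elements are an infinite loop and a computation that is stuck without looping. Only the first is generated by iteration.
\end{example}

\section{The Core of an Elgot Monad}\label{sec:core}

Let $T$ be a strong Elgot monad over $L$. We isolate the part of $T$ that is generated by iteration. For $u,v\in T1$ we write $u\pre v$, and call $u$ a \emph{prefix} of $v$, if $uv=v$. This relation is transitive.

A \emph{process} is a sequence $A_0\pre A_1\pre\cdots$ in $T1$. Its domains form a chain $|A|$, which we also denote by the lower-case letter $a$. A \emph{body} for a process $A$ and a stopping time $\sigma$ of $a$ is a map $f\colon\nat\to T(1+\nat)$ such that $A_nf(n)=f(n)$ and, assuming $a_n$,
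\[
  f(n)=\begin{cases}\eta(\inl *)&\text{if }\sigma=n,\\ \eta(\inr(n+1))&\text{otherwise.}\end{cases}
\]
Then $|f(n)|=a_n$, and hence $|f^\dagger(0)|=a_\sigma$.

\begin{definition}[Core]
The \emph{core} $G=G(T)$ is the least subset of $T1$ such that
\begin{itemize}
\item[(G1)] $1\in G$;
\item[(G2)] if $u\in G$, $v\in T1$, and $v\in G$ assuming $|u|$, then $uv\in G$;
\item[(G3)] if $f$ is a body for a process in $G$ and a stopping time, then $f^\dagger(0)\in G$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:supp}
For every object $W$ and all $u\in G$:
\begin{itemize}
\item[(a)] $|u|$ implies $u=1$;
\item[(b)] if $k,k'\in TW$ are equal assuming $|u|$, then $uk=uk'$;
\item[(c)] every partial element of $TW$ with domain $|u|$ extends to an element of $TW$.
\end{itemize}
\end{lemma}

By (b) and (c), the product $uk$ makes sense even if $k$ is only defined assuming $|u|$: multiply $u$ by any extension of $k$. These products are associative, and $G$ is closed under them by (G2). Also $uu=u$ by (a) and (b), so $u\pre uv$. We will often use (b) in the following form, for $u\in G$ and $s,t\in T1$:
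\begin{equation}\label{eq:prefix}
  \text{if $u\pre s$, $u\pre t$, and $s=t$ assuming $|u|$, then $s=t$.}
\end{equation}

From now on all processes lie in $G$. By Lemma~\ref{lem:supp}, a pair $(A,\sigma)$ has exactly one body $f$, and we write
\[
  A_\sigma=f^\dagger(0).
\]
This is the program that executes $A_0,A_1,\dots$ up to time $\sigma$. Step $n$ is reached by $(A,\sigma)$ iff $a_i$ and $\sigma\ne i$ hold for all $i<n$.

Let $T^\circ Y\subseteq TY$ consist of the elements $u\,\eta(y)$, where $u\in G$ and $y$ is a partial element of $Y$ with domain $|u|$. Such an element determines both $y$, which is its value, and $u$, which is its image in $T1$. We call $u$ its \emph{effect}. The \emph{trace} of $f\colon X\to T^\circ(Y+X)$ from $x$ consists of the chain $r$ of the run, the exit time, and the effects of $f(x_n)$ for the reached steps $n$.

\begin{proposition}\label{prop:trace}
$T^\circ$ is a strong Elgot submonad of $T$. For $f\colon X\to T^\circ(Y+X)$, the effect of $f^\dagger(x)$ depends only on the trace of $f$ from $x$.
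\end{proposition}

The Elgot laws now become a calculus of stopping times.

\begin{lemma}\label{lem:laws}
Let $A$ be a process and $\sigma$ a stopping time of $a$.
\begin{itemize}
\item[(P1)] Let $B$ be a process with a stopping time $\tau$. Suppose that for every $n$ reached by $(A,\sigma)$ we have $A_n=B_n$ and, assuming $a_n$, that $\sigma=n$ iff $\tau=n$. Then $A_\sigma=B_\tau$.
\item[(P2)] If $\sigma=n$, then $A_\sigma=A_n$.
\item[(P3)] If $\tau\preceq\sigma$, then $A_\tau\pre A_\sigma$.
\item[(P4)] Let $S$ be a marking of $a$. Then $A'_k=A_{s_k}$ is a process. For every stopping time $\kappa$ of $a'$, the partial number $s_\kappa$ is a stopping time of $a$, and $A'_\kappa=A_{s_\kappa}$.
\item[(P5)] Let $w$ be a partial element of $G$ with domain $a_\sigma$, and $C$ a process with $|C|\le a$. Suppose that $C_n=A_n\,(w\text{ if }\sigma=n,\text{ else }1)$ for every $n$ reached by $(A,\sigma)$. Then $C_\sigma=A_\sigma w$.
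\end{itemize}
\end{lemma}

Initiality reduces to an injectivity statement about cores.

\begin{lemma}\label{lem:transfer}
Let $R$ be a strong Elgot monad over $L$, and $T$ any strong Elgot monad. If the projection $G(R\times T)\to R1$ is injective, then there is exactly one morphism $R^\circ\to T$.
\end{lemma}

\section{The Initial Elgot Monad}\label{sec:init}

Let $T$ be a strong Elgot monad with a morphism to $M$, so that its elements have both values and divergences. Let $G=G(T)$. From \eqref{eq:shift}, \eqref{eq:divbind} and \eqref{eq:divloop} we obtain
\begin{equation}\label{eq:divcore}
  \dv(uv)=\dv u\vee\textstyle\bigvee_{|u|}\dv v,\qquad\qquad
  \dv A_\sigma=\langle a\setminus\sigma\rangle\vee\textstyle\bigvee_{n\text{ reached}}\dv A_n .
\end{equation}

\begin{definition}[Compatibility]
Two elements $t,t'\in G$ are \emph{compatible} if
\[
  \dv t\subseteq\dv t'\vee[\,|t'|\,]\qquad\text{and}\qquad \dv t'\subseteq\dv t\vee[\,|t|\,].
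\]
\end{definition}

Informally, $t$ and $t'$ diverge in the same way wherever neither converges. If $u\pre t$, then \eqref{eq:divcore} gives $\dv u\subseteq\dv t$ and $\dv t\vee[\,|t|\,]\subseteq\dv u\vee[\,|u|\,]$. Therefore \emph{prefixes in $G$ of compatible elements are compatible}.

The next lemma links ideals to equations in $T$. It concerns the loops into which the steps of a fixed process $V$ can be inserted without harm. Call a stopping time $\tau$ of $a$ \emph{subordinate} to $\sigma$ if $a_\sigma$ implies that $\tau$ is defined. Numbers are subordinate to $\sigma$, and by (P3) so is every $\tau\preceq\sigma$.

\begin{lemma}[Absorption]\label{lem:abs}
For every process $V$, with chain $e$, there is an ideal $K$ such that:
\begin{itemize}
\item[(i)] $e\in K$.
\item[(ii)] For every $n$: if $c\in K$ assuming $e_n$, then $c\in K$.
\item[(iii)] Let $A$ be a process and $\sigma$ a stopping time with $a\setminus\sigma\in K$. Suppose that every $V_i$ commutes with $A_\tau$ for all $\tau$ subordinate to $\sigma$. Then $B_n=A_nV_n$ is a process, and $B_\sigma=A_\sigma V_\sigma$.
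\end{itemize}
\end{lemma}

In the last product, $V_\sigma$ is needed only assuming $a_\sigma$, when $\sigma$ is a number.

\begin{theorem}[Commutation]\label{thm:comm}
Two elements of $G$ commute if and only if they are compatible.
\end{theorem}

\begin{proof}
If $tt'=t't$, then $t$ and $t'$ are prefixes of this element, which is compatible with itself.

For the converse, given $Z\subseteq G$, let $\mathcal C(Z)$ be the set of $u\in G$ that commute with every $z\in Z$ compatible with $u$. This set is closed under (G1) and (G2). Indeed, let $u,v$ be as in (G2) for $\mathcal C(Z)$, and let $z\in Z$ be compatible with $uv$. Then $z$ is compatible with the prefix $u$, so $zu=uz$. Assuming $|u|$, we have $v=uv$ and so $zv=vz$. Hence $zuv=uzv=uvz$ by Lemma~\ref{lem:supp}(b).

We must show that $\mathcal C(G)=G$, and it remains to check (G3). Fix a process $A'$ in $\mathcal C(G)$, and let $Z$ be the set of all $A'_{\sigma'}$, where $\sigma'$ ranges over the stopping times of $a'$. The goal $Z\subseteq\mathcal C(G)$ is equivalent to $\mathcal C(Z)=G$, for which it again remains to check (G3). So let $A$ be a process in $\mathcal C(Z)$, and let
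\[
  t=A_\sigma,\qquad t'=A'_{\sigma'}
\]
be compatible. We show that $tt'=t't$.

\emph{Stopping the processes.} Put $U_n=A_{\sigma\wedge n}$. By (P3) this is a process consisting of prefixes of $t$. By (P2) and \eqref{eq:prefix},
\[
  U_0=A_0,\qquad U_{n+1}=U_n\,(1\text{ if }\sigma\le n,\text{ else }A_{n+1}),
\]
so all $U_n$ lie in $\mathcal C(Z)$. The domain $|U_n|$ is $a_n\lor(\sigma\le n\land a_\sigma)$. Thus $\sigma$ is a stopping time of $|U|$, we have $|U|\setminus\sigma=a\setminus\sigma$, and $|t|$ implies that all $U_n$ equal $1$. For reached $n$ we have $U_n=A_n$, so $U_\sigma=t$ by (P1).

If $\tau$ is a stopping time of $|U|$ subordinate to $\sigma$, then
\[
  U_\tau=U_{\sigma\wedge\tau}=A_{\sigma\wedge\tau}\pre t .
\]
The second equation is (P1). The first follows from \eqref{eq:prefix}: assuming $|U_{\sigma\wedge\tau}|$, either $\tau=\sigma\wedge\tau$, or $|t|$ holds and so $\tau$ is defined, and in both cases $U_\tau=1$.

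Define $U'$ from $(A',\sigma')$ in the same way. Then $U'_i\in\mathcal C(G)$, and $U'_{\tau'}$ is a prefix of $t'$ lying in $Z$ whenever $\tau'$ is subordinate to $\sigma'$. Prefixes of $t$ and of $t'$ are compatible. So every $U'_i$ commutes with all these $U_\tau$, and every $U_i$ commutes with all these $U'_{\tau'}$.

\emph{Using compatibility.} Let $K$ be the ideal of Lemma~\ref{lem:abs} for $V=U'$, and let $e=|U'|$. We claim that $\dv t'\vee[\,|t'|\,]\subseteq K$. By \eqref{eq:divcore} there are three things to check.
\begin{itemize}
\item $a'\setminus\sigma'\in K$, because $a'\setminus\sigma'\le e\in K$.
\item If $n$ is reached by $(A',\sigma')$, then $\dv A'_n=\dv U'_n$ is $0$ assuming $e_n$. So $\dv A'_n\subseteq K$ by (ii).
\item Assuming $|t'|$, the chain $e$ is constantly true, and so $K=\Ch$.
\end{itemize}
By compatibility, $|U|\setminus\sigma=a\setminus\sigma\in\dv t\subseteq K$. So (iii) applies to $(U,\sigma)$. The same argument applies with the roles of $t$ and $t'$ exchanged.

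\emph{Running in lockstep.} For the process $B_n=U_nU'_n=U'_nU_n$ we have obtained
\[
  B_\sigma=t\,U'_\sigma,\qquad\qquad B_{\sigma'}=t'\,U_{\sigma'}.
\]
Assuming $|t|$, we have $U'_\sigma\pre t'$ and all $U_n$ equal $1$. Hence $B_\sigma B_{\sigma'}=tt'$, and symmetrically $B_{\sigma'}B_\sigma=t't$. Both products have the prefix $B_{\sigma\wedge\sigma'}$. Assuming its domain, one of $B_\sigma$ and $B_{\sigma'}$ equals $1$. By \eqref{eq:prefix} the products are equal.
\end{proof}

\begin{corollary}[Completeness]\label{cor:complete}
Elements of $G$ with the same domain and the same divergence are equal.
\end{corollary}

\begin{proof}
Such elements $t,t'$ are compatible, so they commute. Assuming $|t|$ we have $t'=1$, whence $tt'=t$ by Lemma~\ref{lem:supp}(b). Likewise $t't=t'$.
\end{proof}

\begin{theorem}\label{thm:main}
In every elementary topos with a natural number object, $I=M^\circ$ is an initial strong Elgot monad.
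\end{theorem}

\begin{proof}
Let $T$ be any strong Elgot monad. By Corollary~\ref{cor:complete} for $M\times T$, the projection $G(M\times T)\to M1$ is injective. Apply Lemma~\ref{lem:transfer}.
\end{proof}

Concretely, $IY$ is the set of $(y,J)\in MY$ such that the domain of $y$, paired with $J$, lies in $G(M)$. By initiality, $I$ is also the least strong Elgot submonad of $M$. The proof is constructive throughout. It therefore applies to intuitionistic set theory with power sets and full separation, and to the sets of homotopy type theory with propositional resizing~\cite[Section~10.1]{HoTT}.

\section{Comparison with Partiality Monads}\label{sec:part}

The core $G(L)\subseteq\Omega$ contains truth and is closed under dependent conjunction. That is, it is a \emph{dominance}~\cite{Ros86}. The monad $L^\circ$ is its partial map classifier, and hence an equational lifting monad~\cite{BFS03}. It has a universal property of its own.

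\begin{theorem}\label{thm:initcomm}
In every elementary topos with a natural number object, $L^\circ$ is initial among commutative strong Elgot monads.
\end{theorem}

\begin{proof}
As a submonad of $L$, it is commutative. Let $T$ be commutative, and let $t,t'\in G(L\times T)$ have the same domain. Then $t=tt'=t't=t'$. Apply Lemma~\ref{lem:transfer}.
\end{proof}

The two initial monads agree exactly when a form of ``every computation converges or diverges'' holds in the lattice of ideals.

\begin{proposition}\label{prop:equiv}
The following conditions are equivalent:
\begin{enumerate}
\item the morphism $I\to L^\circ$ is an isomorphism;
\item $I$ is commutative;
\item $I0\cong 1$;
\item $\dv t\vee[\,|t|\,]=\Ch$ for all $t\in I1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly 1 implies 2. We identify $I0$ with the set of elements of $G(M)$ with false domain. It contains $\bot=(\eta\inr)^\dagger(*)$, and its elements satisfy $tt'=t$. So 2 implies 3. Condition~3 gives $t\bot=\bot$ for all $t\in I1$. Since $\dv\bot=\Ch$, this yields 4 by \eqref{eq:divcore}. Under 4, any two elements of $G(M)$ are compatible, so $I$ is commutative by Theorem~\ref{thm:comm}. It is then initial among commutative strong Elgot monads, and 1 follows from Theorem~\ref{thm:initcomm}.
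\end{proof}

These conditions can fail even where the usual constructions of partiality work well. Recall that a proposition is \emph{semidecidable} if it is a countable join of decidable propositions.

\begin{theorem}\label{thm:space}
There is a topological space $\CX$ such that, in $\Sh(\CX)$:
\begin{enumerate}
\item $I0$ has at least $2^{\aleph_0}$ global elements. In particular, $I$ is not commutative, and no commutative strong Elgot monad has a morphism to $I$.
\item The semidecidable propositions form a dominance that is closed under countable joins and equals $G(L)$. Hence $L^\circ$ is the delay monad modulo weak bisimilarity.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of clause 1]
Here we work over classical sets. Fix an uncountable set $\Lambda$. For $i\in\nat$ let
\[
  Y_i=\{y_i\}\cup(\{i\}\times\nat\times\Lambda).
\]
All points other than $y_i$ are isolated, and the basic neighbourhoods of $y_i$ are the sets $\{y_i\}\cup(\{i\}\times[k,\infty)\times\Lambda)$. Let $Y$ be the topological sum of the $Y_i$, and let $\CX=Y\cup\{z\}$ for a new point $z$. The open sets of $\CX$ are the open sets of $Y$ and the cofinite sets containing $z$. Every neighbourhood of $y_i$ meets every neighbourhood of $z$. Therefore
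\begin{equation}\label{eq:insep}
  \text{if $O$ is open and $y_i,z\in O$, then no clopen subset of $O$ separates $y_i$ from $z$.}
\end{equation}

\emph{A family of ideals.} A chain over an open set $O$ is a decreasing sequence $c$ of open subsets of $O$. For $Z\subseteq\nat$, let $c$ belong to $K_Z(O)$ unless the set $\bigcap_nc_n$ contains $z$ and contains $y_i$ for infinitely many $i\in Z$. The condition is vacuous if $z\notin O$. Otherwise it is unchanged by restriction to a neighbourhood of $z$. So $K_Z$ is a subsheaf of $\Ch$, and it satisfies (I1) and (I2).

For (I3), let $c$ and $S$ satisfy the premises over $O$. We may assume that $z\in\bigcap_nc_n$. The truth value of $n\in S$ is clopen in $c_n$. By \eqref{eq:insep}, every $y_i\in\bigcap_nc_n$ therefore sees the same set of marks as $z$. If this set is infinite, then $z$ and all these $y_i$ lie in every member of $c[S]$. If it has exactly $k$ elements, then they lie in the open set $\bigwedge_{l<k}c_{s_l}$ and in every member of $c\setminus s_k$. In either case a premise shows that only finitely many of these $y_i$ have $i\in Z$. Thus $K_Z$ is an ideal.

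\emph{A family of loops.} Over $Y_i$, let $\sigma$ take the value $k$ on the clopen set $\{i\}\times\{k\}\times\Lambda$, for each $k$. Stopping the constant process $1$ at $\sigma$ gives a section of $I1$ over $Y_i$ with domain $Y_i\setminus\{y_i\}$. It equals $1$ on that domain, so it glues with the section $1$ over $\CX\setminus\{y_i\}$. We obtain a global element $u_i$ of $I1$ with domain $\CX\setminus\{y_i\}$. As $u_i=1$ near $z$, we have $\dv u_i\subseteq K_Z$ for every $Z$.

For $D\subseteq\nat$, define $f_D\colon\nat\to I(0+\nat)$ by $f_D(n)=u_n\,\eta(\inr(n+1))$ if $n\in D$, and $f_D(n)=\eta(\inr(n+1))$ otherwise. Let $t_D=f_D^\dagger(0)$, a global element of $I0$. The chain of the run is $r_n=\CX\setminus\{y_i\mid i\in D,\ i<n\}$. By \eqref{eq:divloop},
\[
  \dv t_D\subseteq K_Z\iff r\in K_Z(\CX)\iff Z\setminus D\text{ is finite}.
\]
Taking $Z=D$ and $Z=D'$, we see that $t_D=t_{D'}$ only if $D$ and $D'$ differ by a finite set. This gives $2^{\aleph_0}$ distinct global elements.

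By Proposition~\ref{prop:equiv}, $I$ is not commutative. A morphism $T\to I$ makes $I$ a retract of $T$ by initiality, so $T$ cannot be commutative either.
\end{proof}

Equational lifting monads are commutative. So no construction of such a monad can be proved in topos logic to give the initial strong Elgot monad. By clause 2, this remains so if one assumes that semidecidable propositions form a dominance closed under countable joins.

\section{Conclusions and Further Work}

The initial strong Elgot monad exists in every topos with natural numbers, and its elements are classified by value and divergence. Constructively, the first does not determine the second. This separates two things that classically coincide: the free semantics of iteration, which is $I$, and the notion of partiality generated by iteration, which is $L^\circ$. Commutativity is exactly the law needed to pass from one to the other.

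Two hypotheses remain. We use strength to carry out inductions internally, and we make no claim about initiality among Elgot monads without strength. We use power objects to form $\Idl$ and the core. It would be interesting to know how much of Theorem~\ref{thm:comm} can be expressed in the extensive categories of~\cite{Gon21}. A further direction is to apply the coinductive resumption transformer of~\cite{GSRJ18} to $I$, as a choice-free semantics for loops with uninterpreted operations.

\appendix
\section{Appendix: Remaining Proofs}

\subsection{Proof of Lemma~\ref{lem:int}}

For $f\colon\Gamma\times X\to T(Y+X)$, write $p_\gamma$ for pairing with $\gamma\in\Gamma$ and put
\[
  \hat f(\gamma,x)=T(\id+p_\gamma)(f(\gamma,x)),\qquad
  \check f(\gamma,x)=T(p_\gamma+p_\gamma)(f(\gamma,x)),\qquad
  f^\ddagger=\hat f^\dagger .
\]
By \ax{Uniformity}, $f\mapsto f^\ddagger$ commutes with substitution in $\Gamma$. So $\Gamma=T(Y+X)^X$ gives an internal operator that extends $(-)^\dagger$. Morphisms clearly preserve it.

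\ax{Fixpoint} for $f^\ddagger$ is \ax{Fixpoint} for $\hat f$. \ax{Uniformity} along $h\colon\Gamma\times Z\to X$ is \ax{Uniformity} along $(\gamma,z)\mapsto(\gamma,h(\gamma,z))$. \ax{Strength} for $\hat f$, followed by \ax{Uniformity} along $(\gamma,x)\mapsto(\gamma,(\gamma,x))$, gives $\check f^\dagger(\gamma,x)=Tp_\gamma(f^\ddagger(\gamma,x))$. Hence \ax{Naturality} for $g\colon\Gamma\times Y\to TZ$ follows from \ax{Naturality} for $\check f$ and $g$.

Finally, given $f\colon\Gamma\times X\to T((Y+X)+X)$, let $\tilde f$ apply $p_\gamma$ to both copies of $X$. The law just proved gives $\tilde f^\dagger=\widehat{f^\ddagger}$. So \ax{Codiagonal} for $\tilde f$ gives \ax{Codiagonal} for $f$. \qed

\subsection{Proof of Proposition~\ref{prop:M}}

The monad laws follow from those of $L$ and from associativity of joins. Kleisli lifting is defined internally, so $M$ is strong. Iteration is well defined: if the run exits at $n$, then $r_{n+1}$ is false and $f(x_i)$ has a value for every reached $i$, so \eqref{eq:divloop} is $0$. We check each law on values and divergences together.

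\ax{Uniformity} and \ax{Strength}. The runs on the two sides correspond step by step. They have the same chain, corresponding exits, and the same divergence at each step.

\ax{Naturality}. The modified body has the same states and the same chain as $f$. If the run of $f$ exits at $n$ with $y$, then step $n$ acquires the value of $g(y)$ and the additional divergence $\dv g(y)$. This agrees with \eqref{eq:divbind}.

\ax{Fixpoint}. Assuming $r_1$, the run from $x_1$ is the run from $x$ with its first step removed. So the values and the terms $\dv f(x_n)$ agree on both sides. It remains to see that an ideal $J$ contains $r$ iff it contains $(r_{n+1})_n$ assuming $r_1$. This follows from \eqref{eq:shift} and (I2).

\ax{Codiagonal}. Let $r_n,x_n$ be the run of $g=M[\id,\inr]\,f$ from $x$. Let $S$ consist of $0$ and all $n+1$ such that $r_n$ holds and $f(x_n)$ has a value of the form $\inl(\inr x')$. This is a marking of $r$.

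By induction on $k$, the run of $f^\dagger$ from $x$ reaches step $k$ iff $r_{s_k}$, and its state is then $x_{s_k}$. In that case the run of $f$ from $x_{s_k}$ follows the run of $g$ from time $s_k$, up to but excluding time $s_{k+1}$. Its chain is $r\setminus s_{k+1}$ shifted by $s_k$. Every reached step of $g$ belongs to one of these segments. So the exit values and the terms $\dv f(x_n)$ agree on both sides. By \eqref{eq:shift} it remains to show, for each ideal $J$, that
\[
  r\in J\iff r[S]\in J\ \land\ \forall k.\ (r_{s_k}\Rightarrow r\setminus s_{k+1}\in J).
\]
From left to right this is (I1). From right to left it is (I3), as $r\setminus s_0$ is constantly false. \qed

\subsection{Proof of Lemma~\ref{lem:supp}}

The object $TW$ is a retract of $T(W+\nat)$ via $T\inl$ and $[\eta,(\eta\inr)^\dagger]^\star$, and both maps commute with the action of $T1$. So we may assume that $W\cong W+\nat$. For such a fixed $W$ we prove (a), (b) and (c) together by induction on $G$. The case (G1) is trivial.

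\emph{Case} (G2). We have $|uv|=|u|\land|v|$, and (a) is immediate. For (b), let $k=k'$ assuming $|uv|$. Assuming $|u|$, the hypothesis for $v$ gives $vk=vk'$. Hence $uvk=uvk'$.

For (c), let $k$ have domain $|uv|$. Assuming $|u|$, it has an extension $\bar k$. The element $v\bar k$ is again an extension by (a), and it does not depend on $\bar k$ by (b). This defines a partial element with domain $|u|$, which extends by the hypothesis for $u$.

\emph{Case} (G3). Let $f$ be a body for $(A,\sigma)$, and let $u=f^\dagger(0)$, so that $|u|=a_\sigma$. If $\sigma=n$ and $a_n$ holds, then $n+1$ applications of \ax{Fixpoint} give $u=1$. This proves (a).

By \ax{Naturality}, $uk=f_k^\dagger(0)$, where
\[
  f_k(n)=[\lambda\_.\,T\inl(k),\ \eta\inr]^\star(f(n))\in T(W+\nat).
\]
Note that $f_k(n)=A_nf_k(n)$. If $k=k'$ assuming $a_\sigma$, then $f_k(n)=f_{k'}(n)$ assuming $a_n$. By (b) for $A_n$, we get $f_k=f_{k'}$. This proves (b).

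For (c), let $k$ have domain $a_\sigma$. Consider the partial element of $T(W+\nat)$ with domain $a_n$ that is $T\inl(k)$ if $\sigma=n$ and $\eta(\inr(n+1))$ otherwise. Let $g(n)$ be the product of $A_n$ with any extension of it. By (b) and (c) for $A_n$, this defines $g(n)$ uniquely. Assuming $a_\sigma$, \ax{Fixpoint} gives $g^\dagger(0)=k$. \qed

\subsection{Proof of Proposition~\ref{prop:trace}}

If $h(y)=v\,\eta(z)$ assuming $|u|$, then $h^\star(u\,\eta(y))=(uv)\,\eta(z)$. So $T^\circ$ is a strong submonad.

Let $f\colon X\to T^\circ(Y+X)$. We may assume that $f$ has no parameters, since passing to $\hat f$ does not change traces. Given $x$, let $\sigma$ be the exit time of the run and $y$ its exit value. Let $w_n$ be the effect of $f(x_n)$ for reached $n$. Define
\[
  A_0=w_0,\qquad A_{n+1}=A_n\,(w_{n+1}\text{ if }r_{n+1},\text{ and }1\text{ if }\sigma\le n).
\]
This is legitimate because, by induction, $a_n$ is the disjoint disjunction of $r_{n+1}$ and $\sigma\le n$. Thus $A$ is a process with stopping time $\sigma$, and the pair $(A,\sigma)$ depends only on the trace. Also $A_n=w_n$ for reached $n$, and $a_\sigma$ holds iff the run exits. It suffices to prove
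\begin{equation}\label{eq:nf}
  f^\dagger(x)=A_\sigma\,\eta(y).
\end{equation}

Let $X'\subseteq X\times\nat$ consist of the $(x,n)$ such that the run from $x$ reaches step $n$. Let $Y'\subseteq X$ consist of the $x$ whose run exits. Write $i\colon Y'\to X$ for the inclusion and $o\colon Y'\to Y$ for the exit value. Define $f'\colon X'\to T(Y'+X')$ by
\[
  f'(x,n)=w_n\,\eta(\inl x\text{ if }\sigma=n,\text{ else }\inr(x,n+1)).
\]
We use \ax{Naturality} and \ax{Uniformity} three times.
\begin{itemize}
\item Along $o$ and $(x,n)\mapsto x_n$, they give $f^\dagger(x)=To(f'^\dagger(x,0))$.
\item Define $g\colon X\times\nat\to T(X+X\times\nat)$ like $f'$, but with $A_n$ in place of $w_n$. Along the two inclusions, they give $Ti(f'^\dagger(x,0))=g^\dagger(x,0)$.
\item Along $*\mapsto x$ and $n\mapsto(x,n)$, applied to the body of $(A,\sigma)$, they give $g^\dagger(x,0)=A_\sigma\,\eta(x)$.
\end{itemize}
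By \ax{Fixpoint}, $\eta\,o=f^\dagger i$. Hence
\[
  f^\dagger(x)=(f^\dagger)^\star\bigl(Ti(f'^\dagger(x,0))\bigr)=(f^\dagger)^\star(A_\sigma\,\eta(x))=A_\sigma\,f^\dagger(x).
\]
Assuming $a_\sigma$, we have $f^\dagger(x)=\eta(y)$. This proves \eqref{eq:nf}. \qed

\subsection{Proof of Lemma~\ref{lem:laws}}

(P1) By induction on $n$, the two bodies have the same trace from $0$. Apply Proposition~\ref{prop:trace}.

(P2) By \ax{Fixpoint}, $A_\sigma=A_0A_1\cdots A_n=A_n$.

For (P3) and (P4) we use maps $f\colon\nat\to T^\circ((1+\nat)+\nat)$ such that $f(n)$ has effect $A_n$. Its value is one of \emph{exit} $=\inl(\inl*)$, \emph{outer} $=\inl(\inr(n+1))$ and \emph{inner} $=\inr(n+1)$.

(P3) Let the value of $f(n)$ be exit if $\sigma=n$, outer if $\sigma\ne n$ and $\tau=n$, and inner otherwise. Then $T[\id,\inr]\,f$ is the body of $(A,\sigma)$. Since $\tau\preceq\sigma$, the trace of $f$ from $0$ is that of the body of $(A,\tau)$. So $f^\dagger(0)$ has effect $A_\tau$. By \ax{Codiagonal} and \ax{Fixpoint}, $A_\sigma=[\eta,f^{\dagger\dagger}]^\star(f^\dagger(0))$, and this has $A_\tau$ as a prefix.

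(P4) As $s_k\preceq s_{k+1}$, the sequence $A'$ is a process by (P3). Assuming $a_n$, we can decide whether $n=s_k$ for some $k$. If so, then $a'_k$ holds and we can decide whether $\kappa=k$. Hence $s_\kappa$ is a stopping time.

Let the value of $f(n)$ be exit if $s_\kappa=n$, inner if $n\notin S$, and outer otherwise. By \ax{Codiagonal}, $A_{s_\kappa}=f^{\dagger\dagger}(0)$. It suffices to show that $f^\dagger$ and the body of $(A',\kappa)$ have the same trace from $0$. We show by induction on $k$ that one run reaches step $k$ iff the other does, and that the state of $f^\dagger$ is then $n_k$, where $n_0=0$ and $n_{k+1}=s_k+1$.

Suppose that step $k$ is reached, and let $g$ be the body of $(A,s_k)$. For $n<n_k$ we have $a_n$ and $s_k\ne n$. So $g^\dagger(0)=g^\dagger(n_k)$ by \ax{Fixpoint}. From $n_k$, the maps $f$ and $g$ have the same trace, since both exit at the next mark. Thus $f^\dagger(n_k)$ has effect $A'_k$. Assuming $a'_k$, its value is $\inl*$ if $\kappa=k$ and $\inr n_{k+1}$ otherwise, as required.

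(P5) By \ax{Naturality}, applied to an extension of $w$, we have $A_\sigma w=g^\dagger(0)$ for
\[
  g(n)=A_n\,\bigl(w\,\eta(\inl*)\text{ if }\sigma=n,\text{ else }\eta(\inr(n+1))\bigr).
\]
The trace of $g$ from $0$ is that of the body of $(C,\sigma)$. \qed

\subsection{Proof of Lemma~\ref{lem:transfer}}

We first show that a morphism $\alpha\colon P^\circ\to Q$ over $L$ maps $G(P)$ into $G(Q)$, and that
\begin{equation}\label{eq:mor}
  \alpha(A_\sigma)=(\alpha A)_\sigma,\qquad\qquad\alpha(u\,\eta(y))=\alpha(u)\,\eta(y).
\end{equation}
We use induction on $G(P)$. In case (G2), $w=uv$ satisfies $w=uw$, so $\alpha(w)=\alpha(u)\alpha(w)$. Assuming $|u|$ we have $w=v$, and so $\alpha(w)\in G(Q)$. Now (G2) for $Q$ gives $\alpha(w)\in G(Q)$ outright. In case (G3), $\alpha$ takes the body of $(A,\sigma)$ to a body of $(\alpha A,\sigma)$ and preserves iteration. Finally, $k=u\,\eta(y)$ satisfies $\alpha(k)=\alpha(u)\alpha(k)$, and $\alpha(k)=\eta(y)$ assuming $|u|$. This gives the second equation.

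In particular, the projection restricts to a map $\pi\colon G(R\times T)\to G(R)$, which is injective by assumption. Its image contains $1$. The image is closed under (G2): take the unique preimage of $u$ and, assuming $|u|$, the unique preimage of $v$, and multiply them. It is closed under (G3): the unique preimages of a process form a process, by injectivity, and \eqref{eq:mor} applies. So $\pi$ is bijective.

By \eqref{eq:mor}, the projection $(R\times T)^\circ\to R^\circ$ is then an isomorphism of strong Elgot monads. Its inverse, followed by the second projection, is a morphism $R^\circ\to T$. If $\beta\colon R^\circ\to T$ is any morphism, pair it with the inclusion $R^\circ\to R$. The result is a morphism $R^\circ\to R\times T$ over $L$, and by \eqref{eq:mor} it lands in $(R\times T)^\circ$. It is a section of the above isomorphism, hence its inverse. So $\beta$ is unique. \qed

\subsection{Proof of Lemma~\ref{lem:abs}}

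We allow the steps of $V$ to be inserted at any speed. A \emph{triple} $(A,\sigma,j)$ consists of a process $A$, a stopping time $\sigma$ of $a$, and partial numbers $j_n$ with domains $a_n$, such that
\begin{itemize}
\item $n\le j_n$ and $j_n\le j_{n+1}$, whenever these are defined;
\item every $V_i$ commutes with $A_\tau$ for all $\tau$ subordinate to $\sigma$.
\end{itemize}
For such $\tau$ put $A^j_\tau=A_\tau V_{j_\tau}$. If $\tau\preceq\tau'$ are subordinate to $\sigma$, then
\begin{equation}\label{eq:mono}
  A^j_\tau\pre A^j_{\tau'}.
\end{equation}
Indeed, $A_\tau\pre A^j_{\tau'}$ by (P3). Assuming $a_\tau$, we have $V_{j_\tau}A_{\tau'}V_{j_{\tau'}}=A_{\tau'}V_{j_\tau}V_{j_{\tau'}}=A^j_{\tau'}$, since $a_{\tau'}$ implies $j_\tau\le j_{\tau'}$.

By \eqref{eq:mono}, $B_n=A^j_n$ is a process, with chain $b\le a$. Call the triple \emph{good} if $B_\sigma=A^j_\sigma$, and put
\[
  K=\{c\in\Ch\mid\text{every triple with $a\setminus\sigma\le c$ is good}\}.
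\]
Then (I1) is clear, and (iii) is the case $j_n=n$. It remains to prove (I2), (I3), (i) and (ii).

\paragraph{Step 1: (I2) and (ii).}
If $\tau\preceq\sigma$, then $(A,\tau,j)$ is again a triple, with the same $B$. We have two facts.
\begin{itemize}
\item A triple is good if its stopping time is defined. This follows from (P2).
\item Let $\tau\preceq\sigma$. If $(A,\tau,j)$ is good, and $(A,\sigma,j)$ is good assuming $b_\tau$, then $(A,\sigma,j)$ is good. This follows from \eqref{eq:prefix}, because $B_\tau=A^j_\tau$ is a prefix of $B_\sigma$ by (P3) and of $A^j_\sigma$ by \eqref{eq:mono}.
\end{itemize}
Now $\sigma\wedge0$ is defined, and $\sigma\wedge(n+1)$ is defined assuming $b_{\sigma\wedge n}$. By induction, every $(A,\sigma\wedge n,j)$ is good.

Suppose that $c\in K$ assuming $c_n\land e_n$, and take a triple with $a\setminus\sigma\le c$. Assume $b_{\sigma\wedge n}$. Then either $\sigma$ is defined, or $\sigma>n$ and $b_n$ holds. In the second case $c_n$ holds, and so does $e_n$ since $j_n\ge n$. In both cases the triple is good. By the second fact it is good outright. So $c\in K$, which proves both (I2) and (ii).

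\paragraph{Step 2: (I3).}
Let $S$ be a marking of $c$ such that, for every $k$,
\begin{equation}\label{eq:inner}
  c\setminus s_k\in K\quad\text{assuming}\quad\forall i<k.\ c_{s_i}.
\end{equation}
Let $(A,\sigma,j)$ be a triple with $a\setminus\sigma\le c$. Then $S'=S\cup\{n\mid\sigma\le n\}$ is a marking of $a$, because $a_n$ implies $\sigma\le n$ or $c_n\land\sigma>n$. Let $\tau_k$ be its enumeration, and put
\[
  A'_k=A_{\tau_k},\qquad j'_k=j_{\tau_k},\qquad \kappa=k\iff\exists n.\ \tau_k=n=\sigma .
\]
Then $\kappa$ is a stopping time of $a'$. We prove three claims.

\emph{Claim 1: $(A',\kappa,j')$ is a triple.} Assuming $a_n$, we have $\tau_\kappa=n$ iff $\sigma=n$. So $A'_\kappa=A_\sigma$ by (P4) and (P1). Let $\rho$ be subordinate to $\kappa$. Then $A'_\rho=A_{\tau_\rho}$ by (P4). Assuming $a_\sigma$, both $\rho$ and all the $\tau_k$ are defined, so $\tau_\rho$ is subordinate to $\sigma$. This gives the commutation condition. The conditions on $j'$ are clear.

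\emph{Claim 2: $(a'\setminus\kappa)_k$ implies $c_{s_k}$ and $\tau_i=s_i$ for all $i\le k$.} Let $\tau_k=n$, so that $a_n$ holds. If $\sigma\le n$, then $\sigma$ is one of $\tau_0,\dots,\tau_k$, contrary to $\kappa>k$. So $\sigma>n$. Hence $c_n$ holds, and $S$ agrees with $S'$ on $[0,n]$.

\emph{Claim 3: if $(A',\kappa,j')$ is good, then so is $(A,\sigma,j)$.} The process associated with the new triple is $B'_k=A^j_{\tau_k}$, and goodness says that $B'_\kappa=A^j_\sigma$. Put $B''_k=B_{\tau_k}$. By (P4) and (P1), $B''_\kappa=B_\sigma$. By (P1) it now suffices to show that $B'_k=B''_k$ for every $k$ reached by $(B',\kappa)$.

For such $k$ we have $(a'\setminus\kappa)_i$ for all $i<k$. So $c\setminus s_k\in K$ by Claim 2 and \eqref{eq:inner}. Suppose that $a_n$ holds and $\tau_k>n$. Every element of $S'\cap[0,n]$ is then $\tau_i$ for some $i<k$, and $\kappa\ne i$. Hence $\sigma>n$, and therefore $c_n$ and $s_k>n$. This shows that $\tau_k\preceq\sigma$ and $a\setminus\tau_k\le c\setminus s_k$. So $(A,\tau_k,j)$ is a good triple, which is the required equation.

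By Claim 2, $a'\setminus\kappa\le c[S]$. If $c[S]\in K$, then Claims 1 and 3 show that $(A,\sigma,j)$ is good. This proves (I3).

\paragraph{Step 3: (i).}
Let $(A,\sigma,j)$ be a triple such that $c=a\setminus\sigma$ lies below $e$. We first reduce to the case that
\begin{equation}\label{eq:fast}
  (a\setminus\sigma)_{n+1}\quad\text{implies}\quad e_{j_n}.
\end{equation}
Define partial numbers by $s_0=0$ and, assuming $a_{s_k}$, by $s_{k+1}=j_{s_k}+1$. They are strictly increasing and enumerate a marking of $c$. Assuming $\forall i<k.\ c_{s_i}$, the number $s_k$ is defined. Then $c\setminus s_k$ has a false member, and it lies in $K$ by Step 1. So \eqref{eq:inner} holds, and by Claim 3 we may replace the triple by $(A',\kappa,j')$. By Claim 2, $(a'\setminus\kappa)_{k+1}$ implies $e_{s_{k+1}}$ and $s_{k+1}>j'_k$. So the new triple satisfies \eqref{eq:fast}.

Now assume \eqref{eq:fast}. Put $C_n=A_nw_n$, where $w_n=V_{j_n}$ if $\sigma\le n$ and $w_n=1$ otherwise. Clearly $C_n\pre B_n$. Assuming $a_{n+1}$, we have $V_{j_n}w_{n+1}=w_{n+1}$: either $w_{n+1}=V_{j_{n+1}}$, or $V_{j_n}=1$ by \eqref{eq:fast}. Hence
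\[
  B_nC_{n+1}=A_nV_{j_n}A_{n+1}w_{n+1}=A_nA_{n+1}V_{j_n}w_{n+1}=C_{n+1}.
\]
So $E=(C_0,B_0,C_1,B_1,\dots)$ is a process. By (P4) for the even and for the odd numbers, $C_\sigma=E_{2\sigma}$ and $B_\sigma=E_{2\sigma+1}$. Thus $C_\sigma\pre B_\sigma$ by (P3). Assuming $|C_\sigma|$, we have $\sigma=n$ for some $n$, and then $C_\sigma=C_n=B_n=B_\sigma$. By \eqref{eq:prefix}, $C_\sigma=B_\sigma$.

Finally, $C_\sigma=A_\sigma V_{j_\sigma}$ by (P5). So the triple is good, and $e\in K$. \qed

\end{document}
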